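# Space in Proof Complexity Revisited: A Short Proof of the Substitution Space Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The substitution space theorems of Ben-Sasson and Nordström turn lower bounds on the number of *variables* that a resolution refutation must hold in memory into lower bounds on the number of *lines*. They yield length-space trade-offs for resolution and a space hierarchy for $k$-DNF resolution. The known proofs treat the two systems separately, each with its own projection of clauses and its own counting argument.

We derive the hard directions of both theorems from three short lemmas. A memory configuration is replaced by the image of its set of satisfying assignments. Hall's theorem shows that the image of any monotone combination of $N$ clauses depends on fewer than $N$ variables. Finally, $s$ formulas in $k$-DNF have the same image as a monotone combination of $O(s^k)$ clauses.

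The simpler proof also gives more. It lowers the exponent for $k$-DNF resolution from $k+1$ to $k$, and it confirms the conjecture that a minimally unsatisfiable set of $m$ $k$-DNF formulas has $O(m^k)$ variables.

## 1 Introduction

Proof complexity asks what resources are needed to certify that a formula is unsatisfiable. Two basic resources are the number of steps in the proof and the memory needed to check it. This paper concerns one of the main tools for studying the two together.

**Proof space** Following [ET01, ABRW02], we think of a refutation as a sequence of memory configurations. *Formula space* counts the lines in a configuration, and *variable space* counts the distinct variables. Lower bounds on variable space tend to be much easier to prove. Ben-Sasson and Nordström [BN10] showed how to lift them to formula space. If each variable of a CNF formula $F$ is replaced by a suitable function $f$ of new variables, then any resolution refutation of the resulting formula $F[f]$ in formula space $s$ yields a refutation of $F$ in variable space less than $s$. The new refutation reads axioms no more often than the old one, which is what makes trade-offs possible.

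**$k$-DNF resolution** In the systems $\mathfrak R(k)$ of Krajíček [Kra01], the lines are $k$-DNF formulas. Here [BN10] obtained variable space $O(s^{k+1})$. Nordström and Razborov [NR11] showed that the method cannot give an exponent below $k$.

**Earlier proofs** For resolution, [BN10] projects the clauses that are "precisely implied" by subsets of a configuration. For $\mathfrak R(k)$ it uses a second, inequivalent projection, repeats the simulation, and bounds the number of variables by a separate analysis of minimally implying sets. The survey [Nor13] organizes this argument around an abstract notion of projection, and Jaser and Torán [JT26] recently adapted it to negative resolution. For exclusive or, Beck, Nordström and Tang [BNT13] gave a short argument by random restrictions. That argument loses a factor logarithmic in the size of the refutation, so it does not recover the theorems of [BN10].

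### 1.1 Our Results in Brief

**Substitution space theorems** We prove both theorems in full, for all functions $f$ allowed in [BN10] and for arbitrary sound inference rules. The bound we obtain is
$$\text{variable space}\;<\;s\,(4dks)^{k-1},$$
where $d$ is the arity of $f$. For $k=1$ this is exactly the bound of [BN10], and for $k>1$ it is stronger.

**Consequences** The space hierarchy and the trade-offs follow, with $k$th roots in place of $(k+1)$st roots. We also prove Conjecture 5 of [BN10] on minimally unsatisfiable sets, which to our knowledge was open.

### 1.2 Overview of Technical Contributions

**Images in place of projected clauses** Applying $f$ maps assignments for $F[f]$ to assignments for $F$. We follow the images of the configurations under this map. One short simulation (Lemma 4.1) then serves for every $k$, with no explicit resolution derivations to construct. The minimal clauses true on an image are the projected clauses of [BN10, Definition 5.3], so the object is not new. The gain comes from treating it as a set of assignments.

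**Monotone combinations of clauses** Lemma 4.2 uses the matching argument behind Tarsi's lemma [AL86], which is also the core of [BN10, Lemma 4.7]. We observe that the argument never makes a true clause false. It therefore applies to every monotone combination of the clauses, and not only to their conjunction.

**Reducing $k$-DNF formulas to clauses** Because of this observation, $\mathfrak R(k)$ needs no counting argument of its own. Lemma 5.2 rewrites a $k$-DNF formula as a monotone combination of few clauses, and the lemma for resolution does the rest. The rewriting uses a familiar dichotomy: either a few variables meet all terms, or the formula is easy to satisfy. This appears in the sunflower lemma [ER60], in [SBI04], and in a different form in [BN10, Claim 5.11]. Finishing such a reduction with a matching argument to save one power is reminiscent of Abu-Khzam's kernel for hitting set [Abu10].

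### 1.3 Organization of the Rest of This Paper

Section 2 states the results and Section 3 fixes notation. Sections 4 and 5 prove the two substitution theorems, using only Hall's theorem from the literature. A reader interested only in the hard directions needs Sections 4.1–4.3, 5.1 and 5.2. Sections 6 and 7 derive the applications, and Section 8 lists open questions.

## 2 Formal Statements of Results and Outline of Proofs

We write $L(\pi)$, $W(\pi)$, $Sp(\pi)$, $TotSp(\pi)$ and $VarSp(\pi)$ for the length, width, formula space, total space and variable space of a refutation $\pi$. A Boolean function is *$k$-non-authoritarian* if no assignment to at most $k$ of its variables fixes its value. For $k=1$ we just say *non-authoritarian*.

### 2.1 Substitution Space Theorems

**Theorem 2.1 (Substitution space theorem for resolution).** *Let $F$ be an unsatisfiable CNF formula and $f$ a non-constant Boolean function of arity $d$.*

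1. *If $F$ has a syntactic resolution refutation $\pi$ of width $w$, then $F[f]$ has one of width $O(dw)$, length $2^{O(dw)}L(\pi)$ and total space $2^{O(dw)}\,TotSp(\pi)$.*
2. *From any semantic resolution refutation $\pi_f$ of $F[f]$ one obtains a syntactic resolution refutation $\pi$ of $F$ with no more axiom downloads than $\pi_f$. If $f$ is non-authoritarian, then also $VarSp(\pi)<Sp(\pi_f)$.*

**Theorem 2.2 (Substitution space theorem for $k$-DNF resolution).** *Let $F$ be an unsatisfiable $c$-CNF formula and $f$ a non-constant Boolean function of arity $d$.*

1. *If $F$ has a syntactic resolution refutation $\pi$, then $F[f]$ has a syntactic $\mathfrak R(d)$-refutation of length $2^{O(cd)}L(\pi)$, total space $2^{O(d)}\,TotSp(\pi)+2^{O(cd)}$ and formula space $Sp(\pi)+2^{O(cd)}$.*
2. *If $f$ is $k$-non-authoritarian, then from any semantic $\mathfrak R(k)$-refutation $\pi_f$ of $F[f]$ in formula space $s$ one obtains a syntactic resolution refutation $\pi$ of $F$ with no more axiom downloads than $\pi_f$ and with $VarSp(\pi)<s(4dks)^{k-1}$.*

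These statements contain Theorems 2.1 and 2.2 of [BN10]. In the easy parts we record only the order of the dependence on $c$ and $d$. The last bound is below the explicit bound $(2sk)^{k+1}4^{k^2d}$ of [BN10, Theorem 5.1] for all values of the parameters.

### 2.2 Space Separations and Length-Space Trade-offs

**Theorem 2.3 (Space hierarchy).** *For each fixed $k\ge1$ there are explicit CNF formulas of size $\Theta(n)$ and width $O(1)$ that have syntactic $\mathfrak R(k+1)$-refutations of length $O(n)$ and formula space $O(1)$, but need formula space $\Omega\bigl((n/\log n)^{1/k}\bigr)$ in semantic $\mathfrak R(k)$.*

**Theorem 2.4 (Trade-offs).** *Fix $K\geq1$ and put $\gamma_k=(4k(K+1))^{k-1}$. For each row of the table there are explicit CNF formulas of size $O(n)$ and width $O(1)$ with the following properties.*

- *They have syntactic resolution refutations in total space $O(s_{\rm lo})$.*
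- *They have syntactic resolution refutations of length $O(n)$ and total space $O(s_{\rm hi})$.*
- *For $k\le K$, every semantic $\mathfrak R(k)$-refutation in formula space at most $(S/\gamma_k)^{1/k}$ has length at least $T$.*

| | $s_{\rm lo}$ | $s_{\rm hi}$ | $S$ | $T$ |
|---|---|---|---|---|
| (a) | $1$ | $n$ | any $S=O(\sqrt n)$ | $\Omega((n/S)^2)$ |
| (b) | $g$ | $(n/g^2)^{1/3}$ | $s_{\rm hi}^{1-\epsilon}$ | $n^{\omega(1)}$ |
| (c) | $\log^2 n$ | $n/\log n$ | any $S=o(n/\log n)$ | $n^{\Omega(\log\log n)}$ |
| (d) | $n/\log n$ | $n$ | $\kappa n/\log n$ | $\exp(n^{\Omega(1)})$ |

*In (b), $0<\epsilon<1$ is a constant and $g=g(n)$ is any efficiently computable function with $g=\omega(1)$ and $g=O(n^{1/7})$. In (d), $\kappa$ is any large enough constant, and the constant in $O(s_{\rm lo})$ does not depend on it.*

The rows correspond to Theorems 2.6 and 2.8–2.10 of [BN10]. For resolution, row (a) has a matching upper bound. That is a separate result of [Nor12], which we do not reprove.

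### 2.3 Minimally Unsatisfiable $k$-DNF Sets

A set of $k$-DNF formulas is *minimally unsatisfiable* if it is unsatisfiable but becomes satisfiable when any one literal is deleted from any one term.

**Theorem 2.5.** *A minimally unsatisfiable set of $m$ $k$-DNF formulas has fewer than $m(8km)^{k-1}$ variables.*

The previous bound was $(km)^{k+1}$ [BN10]. For $k\ge2$ there are arbitrarily large examples with more than $(m/8)^k$ variables [NR11], so Theorem 2.5 is tight up to a factor depending on $k$.

## 3 Preliminaries

### 3.1 Formulas and Refutations

Clauses and terms are sets of literals, and never contain both a literal and its negation. A $k$-DNF formula is a set of terms with at most $k$ literals each. We write $0$ for the empty disjunction and $1$ for the empty term. A *monotone combination* of some clauses is a formula built from them and the constants by $\wedge$ and $\vee$.

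A *configuration* is a set of $k$-DNF formulas, read as a conjunction. An *$\mathfrak R(k)$-refutation* of $F$ is a sequence of configurations $\mathbb D_0=\emptyset,\mathbb D_1,\dots,\mathbb D_\tau\ni0$ over the variables of $F$. Each step *downloads* a clause of $F$ (an *axiom*), *erases* a line, or *infers* a line. A *semantic* refutation may infer any $k$-DNF formula implied by the current configuration. A *syntactic* refutation must use the rules
$$\frac{B\vee\bigwedge_i a_i\qquad B'\vee\bigvee_i\overline a_i}{B\vee B'}\qquad \frac{B\vee T\qquad B\vee U}{B\vee(T\wedge U)}\qquad \frac{B\vee(T\wedge U)}{B\vee T}\qquad\frac{B}{B\vee B'}$$
called cut, $\wedge$-introduction, $\wedge$-elimination and weakening. Resolution is $\mathfrak R(1)$.

Length is the number of downloads and inferences. Formula space, variable space and total space are the largest number of lines, of distinct variables, and of literal occurrences in a configuration. The width of a resolution refutation is the size of its largest clause.

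**Proposition 3.1 (Completeness).** *Let $\mathbb C$ and $\mathbb C'$ be sets of clauses over $r$ variables, with $\mathbb C\vDash\mathbb C'$. Then all of $\mathbb C'$ can be derived from $\mathbb C$ by at most $3^r$ resolution and weakening steps that use only these variables.*

*Proof.* We derive every implied clause $C$, in order of decreasing width. If $C$ mentions all $r$ variables, its unique falsifying assignment falsifies a clause of $\mathbb C$, and $C$ is a weakening of that clause. Otherwise we resolve $C\vee x$ and $C\vee\overline x$ for a variable $x$ missing from $C$. There are $3^r$ clauses in all. ∎

### 3.2 Substitution Formulas and Images

Give each variable $x$ of $F$ a *block* of new variables $x_1,\dots,x_d$. Let $x[f]$ and $\overline x[f]$ be fixed CNF formulas over this block for $f(x_1,\dots,x_d)$ and its negation. For a clause $A=a_1\vee\dots\vee a_m$, let $A[f]$ consist of all clauses $C_1\vee\dots\vee C_m$ with $C_i\in a_i[f]$. Put $F[f]=\bigcup_{A\in F}A[f]$.

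An assignment $\beta$ to the blocks induces an assignment $\hat f(\beta)$ to $Vars(F)$, which gives $x$ the value $f(\beta(x_1),\dots,\beta(x_d))$. The map $\hat f$ is onto, and $\beta\vDash A[f]$ if and only if $\hat f(\beta)\vDash A$.

**Definition 3.2.** The *image* of a formula or configuration $\Phi$ over the blocks is
$$\operatorname{img}(\Phi)=\{\hat f(\beta):\beta\vDash\Phi\}.$$
A set $V\subseteq Vars(F)$ *determines* a set $P$ of assignments if membership in $P$ depends only on the values of the variables in $V$.

Clearly $\operatorname{img}(\Phi\vee\Psi)=\operatorname{img}(\Phi)\cup\operatorname{img}(\Psi)$.

### 3.3 Pebble Games and Pebbling Contradictions

Let $G$ be a DAG with a unique sink $z$. In the *black-white pebble game*, each vertex holds at most one pebble. At any time one may place a white pebble or remove a black one. One may place a black pebble on $v$, or remove a white one from $v$, only when all predecessors of $v$ hold pebbles. A *pebbling* starts with no pebbles and ends with a single black pebble on $z$. Its *time* is the number of moves, and its *space* is the largest number of pebbles in use. A *black pebbling* uses no white pebbles.

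The formula $Peb_G$ [BW01] consists of the clause $\overline z$ and, for each vertex $v$, the clause $A_v=v\vee\bigvee_{u}\overline u$, where $u$ ranges over the predecessors of $v$.

## 4 Substitution Space Theorem for Resolution

### 4.1 Main Components of the Proof

The first lemma holds for every $k$ and is used again in Section 5.

**Lemma 4.1.** *Let $f$ be non-constant and let $\pi_f$ be a semantic $\mathfrak R(k)$-refutation of $F[f]$. Suppose that for each configuration $\mathbb D$ of $\pi_f$, some set of at most $b$ variables determines $\operatorname{img}(\mathbb D')$ for all $\mathbb D'\subseteq\mathbb D$. Then $F$ has a syntactic resolution refutation in variable space at most $b$ with no more downloads than $\pi_f$.*

**Lemma 4.2.** *Let $f$ be non-authoritarian and let $\mathbb C$ be a set of at most $N$ clauses over the blocks, where $N\ge1$. Then some set of fewer than $N$ variables determines the image of every monotone combination of clauses in $\mathbb C$.*

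*Proof of Theorem 2.1, part 2.* For any non-constant $f$, Lemma 4.1 applies with $b=|Vars(F)|$. For non-authoritarian $f$, it applies with $b=Sp(\pi_f)-1$ by Lemma 4.2. ∎

### 4.2 From Refutations of $F[f]$ to Refutations of $F$

*Proof of Lemma 4.1.* Let $\pi_f=(\mathbb D_0,\dots,\mathbb D_\tau)$ and $P_t=\operatorname{img}(\mathbb D_t)$. Let $\mathbb C_t$ be the set of minimal clauses that are true throughout $P_t$. The satisfying assignments of $\mathbb C_t$ are exactly $P_t$, and $\mathbb C_0=\emptyset$ and $\mathbb C_\tau=\{0\}$. We show how to pass from $\mathbb C_{t-1}$ to $\mathbb C_t$.

One of $\mathbb D_{t-1}$ and $\mathbb D_t$ contains the other, so some set $V$ of at most $b$ variables determines both $P_{t-1}$ and $P_t$. A literal over a variable outside $V$ can be dropped from any clause that is true throughout one of these sets. Hence $\mathbb C_{t-1}$ and $\mathbb C_t$ mention only variables in $V$.

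If $P_{t-1}\subseteq P_t$, then $\mathbb C_{t-1}\vDash\mathbb C_t$. This case covers all erasures and inferences.

Otherwise, step $t$ downloads a clause $D\in A[f]$ for some $A\in F$. Each $\alpha\in P_{t-1}\setminus P_t$ has a preimage that satisfies $\mathbb D_{t-1}$. This preimage must falsify $D$, so $\alpha$ falsifies $A$. Thus $\mathbb C_{t-1}\cup\{A\}\vDash\mathbb C_t$. Moreover, every variable of $A$ is constant on the nonempty set $P_{t-1}\setminus P_t$, and $V$ determines this set. Therefore $Vars(A)\subseteq V$. In this case we download $A$.

In both cases Proposition 3.1 derives $\mathbb C_t$ using only variables in $V$. We then erase all other clauses. ∎

### 4.3 Few Clauses Depend on Few Variables

*Proof of Lemma 4.2.* For $\mathbb K\subseteq\mathbb C$, let $\Gamma(\mathbb K)$ be the set of variables whose blocks are mentioned in $\mathbb K$. Take a largest $\mathbb K$ with $|\Gamma(\mathbb K)|<|\mathbb K|$, or $\mathbb K=\emptyset$ if there is none. Put $V=\Gamma(\mathbb K)$, so that $|V|<N$. Every $\mathbb L\subseteq\mathbb C\setminus\mathbb K$ satisfies $|\Gamma(\mathbb L)\setminus V|\ge|\mathbb L|$, since otherwise we could have taken $\mathbb K\cup\mathbb L$. By Hall's theorem, the clauses $C\in\mathbb C\setminus\mathbb K$ can be matched to distinct variables $x_C\in\Gamma(\{C\})\setminus V$.

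Let $\Phi$ be a monotone combination of clauses in $\mathbb C$, let $\beta\vDash\Phi$, and let $\alpha$ agree with $\hat f(\beta)$ on $V$. Keep $\beta$ on the blocks of $V$. Reassign the block of each $x\notin V$ so that $f$ takes the value $\alpha(x)$ and, if $x=x_C$, so that a literal of $C$ is true. This is possible because one literal does not fix $f$.

The clauses in $\mathbb K$ keep their values and all other clauses of $\mathbb C$ are now true. So $\Phi$ is still true, and $\alpha\in\operatorname{img}(\Phi)$. ∎

### 4.4 From Refutations of $F$ to Refutations of $F[f]$

This direction is the standard step-by-step simulation, as in [BN10].

*Proof of Theorem 2.1, part 1.* If $w=0$, then $F$ and $F[f]$ contain the empty clause, so assume $w\ge1$. Put $r=d(w+1)$. We keep $C[f]$ in memory for each clause $C$ that $\pi$ has in memory. Each such set has at most $3^r$ clauses, and downloads and erasures are copied directly.

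An inference of $\pi$ involves at most $w+1$ variables, and so at most $r$ variables after substitution. The substituted premises imply the substituted conclusion, and Proposition 3.1 derives it in at most $3^r$ steps. We then erase the auxiliary clauses. The resulting refutation has width at most $r$, length at most $3^rL(\pi)$ and total space $O(r3^r\,TotSp(\pi))$. ∎

## 5 Substitution Space Theorem for $k$-DNF Resolution

### 5.1 Main Components of the Proof

Call a term *free* if it does not fix the value of $f$ on any block. Subterms of free terms are free. If $f$ is $k$-non-authoritarian, then every term with at most $k$ literals is free.

**Lemma 5.1.** *Let $f$ be non-authoritarian and let $\mathbb D$ be a set of at most $s$ $k$-DNF formulas with free terms, where $s\geq 1$. Then some set of fewer than $s(4dks)^{k-1}$ variables determines $\operatorname{img}(\mathbb D')$ for all $\mathbb D'\subseteq\mathbb D$.*

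*Proof of Theorem 2.2, part 2.* Combine Lemmas 4.1 and 5.1. ∎

Lemma 5.1 reduces to Lemma 4.2 through the following statement.

**Lemma 5.2.** *Let $j,w\ge1$ and let $D$ be a $j$-DNF formula with free terms. There is a $j$-DNF formula $D^*$, equivalent to a monotone combination of at most $(4dw)^{j-1}$ clauses, such that*
$$\operatorname{img}(R\wedge D)=\operatorname{img}(R\wedge D^*)$$
*for every conjunction $R$ of at most $w-j$ literals.*

*Proof of Lemma 5.1.* Apply Lemma 5.2 to each $D\in\mathbb D$, with $j=k$ and $w=ks$. Together, the formulas $D^*$ use at most $s(4dks)^{k-1}$ clauses. Let $V$ be the set that Lemma 4.2 gives for these clauses.

Given $\mathbb D'\subseteq\mathbb D$, replace its members $D$ by $D^*$ one at a time. At each stage, the conjunction of the other members multiplies out to a disjunction of conjunctions $R$ of at most $k(s-1)=w-k$ literals. So the replacement does not change the image. At the end we have a monotone combination of the chosen clauses, and $V$ determines its image. ∎

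### 5.2 Reducing $k$-DNF Formulas to Clauses

*Proof of Lemma 5.2.* We use induction on $j$. For $j=1$ take $D^*=D$, which is a clause or a constant. For $j>1$ there are two cases.

**Every set of at most $w$ blocks is avoided by some term of $D$.** Take $D^*=1$. Let $\beta\vDash R$, and choose a term $T\in D$ that avoids the blocks mentioned in $R$. Since $T$ is free, we can reassign its blocks to make it true without changing $\hat f(\beta)$. This leaves $R$ true. Hence $\operatorname{img}(R\wedge D)=\operatorname{img}(R)$.

**Some set of at most $w$ blocks meets every term of $D$.** Let $H$ be the set of literals over these blocks, so that $|H|\le2dw$. For $a\in H$, let $D_a=\{T\setminus\{a\}:a\in T\in D\}$. This is a $(j-1)$-DNF formula with free terms, and
$$D\equiv\bigvee_{a\in H}(a\wedge D_a).\qquad\text{Put}\qquad D^*=\bigvee_{a\in H}(a\wedge D_a^*),$$
multiplied out to a $j$-DNF formula. Since $R\wedge a$ has at most $w-(j-1)$ literals, induction gives $\operatorname{img}(R\wedge a\wedge D_a)=\operatorname{img}(R\wedge a\wedge D_a^*)$. Taking the union over $a$ proves the required equality. Counting each $a$ as a unit clause, $D^*$ uses at most $2dw\bigl(1+(4dw)^{j-2}\bigr)\le(4dw)^{j-1}$ clauses. ∎

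### 5.3 From Resolution Refutations of $F$ to $\mathfrak R(d)$-refutations of $F[f]$

For DNF formulas $G$ and $H$, let $G\cdot H$ be the disjunction of all consistent terms $T\wedge U$ with $T\in G$ and $U\in H$. It is equivalent to $G\wedge H$. One derived rule handles both the axioms and the resolution steps.

**Lemma 5.3.** *If $G$ and $H$ are DNF formulas over the same block, then $E=B\vee B'\vee(G\cdot H)$ can be derived from $B\vee G$ and $B'\vee H$ in $2^{O(d)}$ syntactic $\mathfrak R(d)$-steps. Each line uses only terms of $B\vee B'$ and terms over the block.*

*Proof.* Write $G=\{T_1,\dots,T_p\}$ and $H=\{U_1,\dots,U_q\}$, where $p,q\le3^d$. Put
$$E_{i,j}=E\vee T_1\vee\dots\vee T_i\vee U_1\vee\dots\vee U_j.$$
The lines with $i=p$ or $j=q$ are weakenings of the premises. Every other $E_{i,j}$ follows from $E_{i+1,j}=E_{i,j}\vee T_{i+1}$ and $E_{i,j+1}=E_{i,j}\vee U_{j+1}$. If the two terms are consistent, use $\wedge$-introduction, whose new term is already in $E$. If not, shrink them to a pair of opposite literals by $\wedge$-elimination, and cut. This yields $E_{0,0}=E$. ∎

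*Proof of Theorem 2.2, part 1.* For a literal $a$, let $\langle a\rangle$ be the product, in the sense above, of the clauses in $a[f]$. We keep the single line $\langle C\rangle=\bigvee_{a\in C}\langle a\rangle$ in memory for each clause $C$ that $\pi$ has in memory. Erasures and weakenings are copied directly. A resolution step on $x$ is one application of Lemma 5.3, since $\langle x\rangle\cdot\langle\overline x\rangle$ is unsatisfiable and so has no terms.

For an axiom $a_1\vee\dots\vee a_m$ with $m\le c$, we derive in round $i=0,\dots,m$ all lines
$$\langle a_1\rangle\vee\dots\vee\langle a_i\rangle\vee C_{i+1}\vee\dots\vee C_m,\qquad C_j\in a_j[f].$$
In round $0$ these are axioms of $F[f]$. In round $i$ we fix $C_{i+1},\dots,C_m$ and use Lemma 5.3 to multiply the lines of the previous round over all $C_i\in a_i[f]$. This takes $2^{O(cd)}$ steps in all.

Each $\langle a\rangle$ has at most $d3^d$ literals, and we erase auxiliary lines after each simulated step. The three bounds follow. ∎

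### 5.4 On the Size of Minimally Unsatisfiable $k$-DNF Sets

*Proof of Theorem 2.5.* Let $\mathbb D$ be the given set, and take $f(x_1,x_2)=x_1\oplus x_2$. Form $\mathbb E$ from $\mathbb D$ by writing $x_1$ for each literal $x$ and $\overline x_2$ for each literal $\overline x$. A term of $\mathbb E$ has at most one literal in each block, so it is free. By Lemma 5.1, a set $V$ of fewer than $m(8km)^{k-1}$ variables determines $\operatorname{img}(\mathbb E)$.

The all-zero assignment is not in $\operatorname{img}(\mathbb E)$. Indeed, its preimages have $x_1=x_2$ for all $x$, and $\mathbb D$ is unsatisfiable.

Now let $x$ be any variable of $\mathbb D$. Delete one occurrence of $x$ or $\overline x$, and let $\alpha$ satisfy the resulting set. Put $y_1=y_2=\alpha(y)$ for $y\ne x$, and put $x_1=1$ and $x_2=0$, which makes the translations of both $x$ and $\overline x$ true. This assignment satisfies $\mathbb E$. So $\operatorname{img}(\mathbb E)$ contains the assignment that differs from the all-zero one only at $x$, and therefore $x\in V$. ∎

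## 6 Reductions Between $k$-DNF Resolution and Pebbling

The next lemma is essentially due to Ben-Sasson [Ben09]; see also [BN10, Lemma 6.3]. Our proof does not need the refutation to be in any normal form.

**Lemma 6.1.** *A resolution refutation of $Peb_G$ with $L$ downloads and variable space $b$ yields a black-white pebbling of $G$ in time at most $4L$ and space at most $b+1$.*

*Proof.* A *visit* of a vertex $v$ is a maximal time interval during which $v$ occurs in memory. Going through the vertices in topological order, call a visit of $v$ *good* if at some moment in it $A_v$ is downloaded while all predecessors of $v$ are on good visits. Fix one such moment for each good visit.

At each time, assign true to the variables on good visits and false to the other variables in memory. A variable keeps its value as long as it stays in memory. By the definition of a good visit, each $A_v$ is true when it is downloaded. If $z$ had no good visit, the same would hold for $\overline z$. By soundness every configuration would then be satisfied, which is impossible for the last one. So $z$ has a good visit. We keep one such visit and ignore the other visits of $z$.

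For each good visit of a vertex $v$, place a white pebble on $v$ when the visit starts. Exchange it for a black pebble at the chosen moment, when all predecessors hold pebbles. Remove the black pebble when the visit ends, unless $v=z$. Each good visit costs at most four moves and has its own download. Apart from $z$, only vertices in memory hold pebbles. ∎

**Theorem 6.2.** *Fix $K$, $\ell$ and a $K$-non-authoritarian function $f$ of arity $d$. Let $G$ have $n$ vertices, a unique sink and indegree at most $\ell$. Then $Peb_G[f]$ has size $\Theta(n)$ and width $O(1)$, and the following hold.*

1. *A black pebbling in time $T$ and space $S$ yields a syntactic resolution refutation of $Peb_G[f]$ of length $O(T)$ and total space $O(S)$.*
2. *$Peb_G[f]$ has a syntactic $\mathfrak R(d)$-refutation of length $O(n)$ and formula space $O(1)$.*
3. *For $k\le K$, a semantic $\mathfrak R(k)$-refutation of $Peb_G[f]$ of length $L$ and formula space $s$ yields a black-white pebbling in time at most $4L$ and space at most $(4dk)^{k-1}s^k$.*

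*Proof.* The size and width are clear from the definitions.

For part 1, follow [BIW04] and keep the unit clause $v$ in memory while $v$ is pebbled. It is derived from $A_v$ and the unit clauses of the predecessors. At the end, resolve $z$ with $\overline z$. This refutes $Peb_G$ in width at most $\ell+1$, and Theorem 2.1 applies.

For part 2, follow [Ben09]. Start with $\overline z$, go through the vertices $v$ in reverse topological order, and resolve the current clause with $A_v$ whenever it contains $\overline v$. This refutes $Peb_G$ in length $O(n)$ and formula space $3$, and Theorem 2.2 applies.

Part 3 is Theorem 2.2 followed by Lemma 6.1. ∎

## 7 Separation and Trade-off Results for $k$-DNF Resolution

It remains to insert known graphs into Theorem 6.2. These are the graphs used in [BN10]. All are explicit, have a unique sink and have indegree $2$.

*Proof of Theorem 2.3.* There are graphs of size $\Theta(n)$ whose black-white pebblings all need space $\Omega(n/\log n)$ [GT78]. Apply parts 2 and 3 of Theorem 6.2, with $f$ the exclusive or of $k+1$ variables. ∎

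*Proof of Theorem 2.4.* Let $f$ be the exclusive or of $K+1$ variables, and apply parts 1 and 3 of Theorem 6.2 to the graphs below. In (a) and (d), the refutation of linear length comes from pebbling the vertices in topological order.

(a) The bit reversal graphs [LT82] have size $\Theta(n)$ and black pebblings in space $3$. Their black-white pebblings in space $S=O(\sqrt n)$ take time $\Omega((n/S)^2)$.

(b) By [Nor12], there are graphs of size $\Theta(cr^3+c^3r^2)$ with black pebblings in space $O(r)$, and with linear-time black pebblings in space $O(c+r)$. For $0<S\le c/8$, their black-white pebblings in space $r+S$ take time at least $\bigl(\frac{c-2S}{4S+4}\bigr)^r r!$. Take $r=g$ and $c=(n/g^2)^{1/3}$, rounded to integers. With $S=c^{1-\epsilon}$, the time is at least $\bigl(\Omega(c^\epsilon)\bigr)^{g}=n^{\omega(1)}$.

(c) By [LT82], there are graphs of size $\Theta(rm)$ with black pebblings in space $O(r\log m)$, and with linear-time black pebblings in space $O(m)$. Their black-white pebblings in space $S\le m/20$ take time at least $m\bigl(\frac{rm}{64S}\bigr)^r$. Take $r=\lceil\log n\rceil$ and $m=\Theta(n/\log n)$.

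(d) For each large enough constant $\kappa$, [LT82] gives graphs with at most $n$ vertices whose black-white pebblings in space $\kappa n/\log n$ take time $\exp(n^{\Omega(1)})$. Every graph of indegree $2$ with at most $n$ vertices has a black pebbling in space $O(n/\log n)$ [HPV77]. ∎

## 8 Concluding Remarks

**The exponent for $k$-DNF resolution** The proof of Theorem 2.5 and the examples of [NR11] show that the exponent $k$ in Lemma 5.1 is optimal. This limits the method, but it may not reflect the true space complexity of the formulas.

**Open Question 1.** *For fixed $k\ge2$, do the formulas of Theorem 2.3 need formula space $\Omega(n/\log n)$ in $\mathfrak R(k)$?*

**Other proof systems** The proof of Lemma 4.1 uses nothing about the lines of a refutation except soundness. Any bound on the number of variables that determine the images therefore gives a substitution space theorem.

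**Open Question 2.** *Does an analogue of Lemma 5.1 hold for polynomial calculus, for a suitable $f$, with $s$ counting monomials?*

## References

[ABRW02] M. Alekhnovich, E. Ben-Sasson, A. Razborov and A. Wigderson. Space complexity in propositional calculus. *SIAM J. Comput.* 31(4), 2002.

[Abu10] F. N. Abu-Khzam. A kernelization algorithm for $d$-Hitting Set. *J. Comput. Syst. Sci.* 76(7), 2010.

[AL86] R. Aharoni and N. Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. *J. Combin. Theory Ser. A* 43, 1986.

[Ben09] E. Ben-Sasson. Size-space tradeoffs for resolution. *SIAM J. Comput.* 38(6), 2009.

[BIW04] E. Ben-Sasson, R. Impagliazzo and A. Wigderson. Near optimal separation of tree-like and general resolution. *Combinatorica* 24(4), 2004.

[BN10] E. Ben-Sasson and J. Nordström. Understanding space in proof complexity: Separations and trade-offs via substitutions. arXiv:1008.1789, 2010. Extended abstract in *ICS 2011*.

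[BNT13] C. Beck, J. Nordström and B. Tang. Some trade-off results for polynomial calculus. *STOC 2013*.

[BW01] E. Ben-Sasson and A. Wigderson. Short proofs are narrow—resolution made simple. *J. ACM* 48(2), 2001.

[ER60] P. Erdős and R. Rado. Intersection theorems for systems of sets. *J. London Math. Soc.* 35, 1960.

[ET01] J. L. Esteban and J. Torán. Space bounds for resolution. *Inform. and Comput.* 171(1), 2001.

[GT78] J. R. Gilbert and R. E. Tarjan. Variations of a pebble game on graphs. Technical Report STAN-CS-78-661, Stanford University, 1978.

[HPV77] J. Hopcroft, W. Paul and L. Valiant. On time versus space. *J. ACM* 24(2), 1977.

[JT26] L.-M. Jaser and J. Torán. The blue pebbling cost and the space in tree-like and negative Resolution. arXiv:2608.06443, 2026.

[Kra01] J. Krajíček. On the weak pigeonhole principle. *Fund. Math.* 170, 2001.

[LT82] T. Lengauer and R. E. Tarjan. Asymptotically tight bounds on time-space trade-offs in a pebble game. *J. ACM* 29(4), 1982.

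[Nor12] J. Nordström. On the relative strength of pebbling and resolution. *ACM Trans. Comput. Log.* 13(2), 2012.

[Nor13] J. Nordström. Pebble games, proof complexity, and time-space trade-offs. *Log. Methods Comput. Sci.* 9(3:15), 2013.

[NR11] J. Nordström and A. Razborov. On minimal unsatisfiability and time-space trade-offs for $k$-DNF resolution. *ICALP 2011*. arXiv:0910.3127.

[SBI04] N. Segerlind, S. Buss and R. Impagliazzo. A switching lemma for small restrictions and lower bounds for $k$-DNF resolution. *SIAM J. Comput.* 33(5), 2004.
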